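\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\rk{\mathrm{rk}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\tr{\mathrm{tr}}
\def\F{\mathbb{F}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title{ON FINITE GROUPS WITH A PRESCRIBED DERIVED SUBGROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $H$ is an integral of $G$ if $H'\cong G$. Ara\'ujo, Cameron, Casolo and Matucci asked how large the smallest integral of a finite group can be, and conjectured the bound $|G|^3$. We show that for groups of order at most $n$ the maximum is $n^{(\frac14+o(1))\log_2 n}$, so no polynomial bound holds. Using a method of Podoski and Szegedy we prove that an integrable group of rank $r$ has an integral of order at most $|G|^{cr^2}$.
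\end{abstract}

\section{Introduction}

A group $H$ is called an \emph{integral} of $G$ if $H'\cong G$, and $G$ is \emph{integrable} if it has an integral. Throughout, $G$ is finite and logarithms are to base $2$. The rank $\rk(G)$ is the least $r$ such that no subgroup of $G$ needs more than $r$ generators. J.~Ara\'ujo, P.~J.~Cameron, C.~Casolo and F.~Matucci \cite{accm} showed that a finite integrable group has a finite integral. We write $\iota(G)$ for the least order of one.

They asked for a good bound on $\iota(G)$. The conjectured answer is $\iota(G)\le|G|^3$, which holds with equality for the group of order $2$. The sequel \cite{accmq} reduces the existence of an explicit bound to a condition on the centre of an integral. We also recall a recent preprint of S.~Kalithasan and V.~Z.~Thomas, in which an explicit superpolynomial bound is used to show that integrability is decidable. (These three works are quoted from memory, and no proof below depends on them.) A bound of this kind follows from P.~Hall's theory of stem groups. Indeed, if $|G|=n$ then some integral has at most $2\log n$ generators, and Lemma \ref{stem} below gives $\iota(G)\le n^{2\log n+1}$. We know of no earlier superpolynomial lower bound.

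K.~Podoski and B.~Szegedy \cite{ps} proved that if $H$ is finite and $\rk(H')=r$ then
\begin{equation}\label{eqps}
|H:Z_2(H)|\le|H'|^{2r}.
\end{equation}
Their idea is to work one prime at a time and to replace a whole family of centralizers by $r$ of its members. The Three Subgroup Lemma then shows that the $r$ chosen elements detect the second centre. The factor $Z_2(H)/Z(H)$ is not controlled by (\ref{eqps}), and can be arbitrarily large. We apply their idea twice at each prime and find that, apart from $O(r^2)$ generators, the commutators responsible for this factor can be cancelled by changing the integral.

\begin{thm}\label{trank}
There is an absolute constant $c$ such that every finite integrable group $G$ of rank $r$ satisfies
$$\iota(G)\le|G|^{cr^2}.$$
\end{thm}

When the rank is unrestricted, we can still choose a number of generators which is governed by a rank rather than by $\log|G|$. This leads to the following bound.

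\begin{thm}\label{tupper}
If $G$ is an integrable group of order $n\ge2$ then
$$\iota(G)\le n^{\frac14\log n+\log\log n+O(1)}.$$
\end{thm}

The cancellation behind Theorem \ref{trank} applies only to central commutators. We construct groups with a large cyclic section whose generator is not central, and in which this generator has to occur in the commutators of many independent pairs.

\begin{thm}\label{tlower}
There is an absolute constant $C$ with the following property. For every integer $s\ge2$ there is a number $u\le2^{2s^3+Cs^2}$ such that, for every power of two $q\ge4$, some integrable group $G$ of order $uq$ and rank at most $2s^3+Cs^2$ satisfies
$$\iota(G)\ge|G|\,(q/2)^{2s^3-4}.$$
\end{thm}

Already $s=2$ gives $\iota(G)>|G|^{12}$ for large $q$, so the conjecture is false. Letting $s$ grow, we obtain the asymptotic answer to the question.

\begin{cor}\label{cmain}
The maximum of $\iota(G)$ over the integrable groups of order at most $n$ is
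$$n^{(\frac14+o(1))\log n}.$$
Moreover, any bound $\iota(G)\le|G|^{f(r)}$ valid for all integrable groups of rank at most $r$ has $f(r)\ge r-O(r^{2/3})$.
\end{cor}

We do not determine the best exponent $f(r)$ between these linear and quadratic estimates. The classification of finite simple groups is used only for Theorem \ref{trank}.

\section{Proof of the results}

We use freely that rank is subadditive in extensions, that $Z_2(H)$ centralizes $H'$, and that $C_H(H')$ is nilpotent. For the upper bounds we may start from a finite integral. Indeed, any integral of $G$ has a finitely generated subgroup with the same derived subgroup. The centre of this subgroup has finite index, and we can factor out a torsion-free central subgroup of finite index.

The first lemma is Hall's theorem \cite{hall} that a finite group is isoclinic to a group whose centre lies in its derived subgroup.

\begin{lem}\label{stem}
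If $H$ is finite and $G=H'$, then $G$ has an integral of order $|G|\,|H:GZ(H)|$.
\end{lem}

The second is \cite[Lemma 12]{ps}, applied modulo the intersection.

\begin{lem}\label{helly}
In a finite abelian $p$-group of rank at most $r$, every family of subgroups has a subfamily of at most $r$ members with the same intersection.
\end{lem}

\begin{lem}\label{aut}
If $X$ is a finite group of rank at most $r$ and $O_{p'}(X)=1$, then every $p$-subgroup $B$ of $\Aut(X)$ has rank $O(r^2)$.
\end{lem}

\begin{proof}
The generalized Fitting subgroup of $X$ is $F=O_p(X)E$, where $E$ is the product of the components. A $p$-group of automorphisms of a $p$-group of rank at most $r$ has rank at most $\frac12(7r^2-r)$ (see \cite[p.~363]{ls}). This bounds the rank of $B/C_B(O_p(X))$.

The group $E/Z(E)$ is a product of $k$ simple groups of even order, so $k\le r$. By the classification, the outer automorphism groups of finite simple groups have bounded rank. Subgroups of $\mathrm{Sym}(k)$ have rank at most $k$. Hence $B/C_B(E)$, which embeds in $\Aut(E/Z(E))$, has rank $O(r)$.

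Finally $[X,C_B(F)]\le C_X(F)=Z(F)$ by the Three Subgroup Lemma. If $x_1,\dots,x_r$ generate $X$, then $b\mapsto([x_1,b],\dots,[x_r,b])$ embeds $C_B(F)$ in $Z(F)^r$. So $C_B(F)$ has rank at most $r^2$.
\end{proof}

\begin{lem}\label{local}
Let $H$ be finite, let $G=H'$ have rank at most $r$, and put $Z=G\cap Z(H)$. Let $S$ be a Sylow $p$-subgroup of $H$ and $O=O_{p'}(G)$. Then $S$ has a normal subgroup $T$ such that
$$\rk(S/T)=O(r^2),\qquad TO/O\le Z_2(H/O),\qquad [T,S]\le Z.$$
\end{lem}

\begin{proof}
Bars denote images modulo $O$. The first step follows the proof of \cite[Lemma 13]{ps}. Put $C=C_{\bar S}(\bar G)$. By Lemma \ref{aut}, $\rk(\bar S/C)=O(r^2)$. As $C$ is the Sylow $p$-subgroup of the nilpotent group $C_{\bar H}(\bar G)$, it is normal in $\bar H$. The abelian $p$-group $B=C\cap\bar G$ therefore contains $[C,\bar H]$. By Lemma \ref{helly} there is a subgroup $X=\langle x_1,\dots,x_r\rangle$ of $\bar H$ with
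$$C_B(X)=B\cap Z(\bar H)=:B_0.$$
The map $a\mapsto([a,x_i]B_0)_i$ is a homomorphism from $C$ to $(B/B_0)^r$, so its kernel $C_0$ satisfies $\rk(C/C_0)\le r^2$. We have $[C_0,X,\bar H]=1$ and $[X,\bar H,C_0]=1$. Hence $[\bar H,C_0,X]=1$, which gives $[\bar H,C_0]\le B_0$ and $C_0\le Z_2(\bar H)$. Thus the subgroup $T_0=\{a\in S\mid\bar a\in Z_2(\bar H)\}$ satisfies $\rk(S/T_0)=O(r^2)$.

Now let $Y=\{y\in S\cap G\mid\bar y\in Z(\bar H)\}$. This is an abelian $p$-group of rank at most $r$, and it contains $[T_0,S]$. If $y\in C_Y(O)$ then $\langle y\rangle\times O$ is normal in $H$, so $\langle y\rangle$ is normal and $[y,H]\le\langle y\rangle\cap O=1$. Hence $C_Y(O)\le Z$.

For each prime $\ell$ dividing $|O|$ choose an $S$-invariant Sylow $\ell$-subgroup of $O$, and let $V_\ell$ be its Frattini quotient. By coprime action, $C_Y(O)=\bigcap_\ell C_Y(V_\ell)$. By Lemma \ref{helly}, at most $r$ primes suffice in this intersection. Let $T_1$ be the kernel of the action of $S$ on the corresponding spaces $V_\ell$. A $p$-subgroup of $\GL_r(\ell)$ is monomial over the algebraic closure of $\F_\ell$, so it has rank at most $2r$. Therefore $\rk(S/T_1)\le2r^2$.

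Put $T=T_0\cap T_1$. Then $\rk(S/T)=O(r^2)$ and $[T,S]\le Y\cap T_1=C_Y(O)\le Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trank}]
Let $H$ be a finite integral of $G\ne1$ and put $Z=G\cap Z(H)$, with Sylow subgroups $Z_p$. For every prime $p$ dividing $|H|$ take $S_p$ and $T_p$ as in Lemma \ref{local}. Choose generators of $S_p$ of which at most $\rho=O(r^2)$ lie outside $T_p$. Let $(h_i)_{i\in I}$ be the family of all these generators, indexed by an ordered set, and let $p(i)$ be the prime to which $h_i$ belongs.

Let $F$ be the free $\ZZ/|H|\ZZ$-module with basis $(e_i)_{i\in I}$, and define $\varphi:F\to H/G$ by $\varphi(e_i)=h_iG$. The group
$$\widetilde H=\{(h,v)\in H\times F\mid hG=\varphi(v)\}$$
has derived subgroup $G=G\times0$, and is generated by $G$ and the elements $\tilde h_i=(h_i,e_i)$. Define a bilinear map $\beta:F\times F\to Z$ as follows. If $i<j$, $p(i)=p(j)=p$, and at least one of $h_i,h_j$ lies in $T_p$, put
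$$\beta(e_i,e_j)=[h_i,h_j]^{-1}\in Z_p.$$
On all other pairs of basis elements put $\beta=1$. Regard $\beta$ as a function on $\widetilde H\times\widetilde H$. The product $x*y=xy\beta(x,y)$ defines a new group $H^*$ on the set $\widetilde H$, with commutators
$$[x,y]_*=[x,y]\,\beta(x,y)\,\beta(y,x)^{-1}.$$
The multiplication in $G$ and the conjugation action on $G$ are unchanged. In particular $Z$ is central in $H^*$, and $(H^*)'Z=G$.

We claim that if $p=p(j)$ and $h_j\in T_p$, then $\tilde h_j$ is central in $H^*$ modulo $O=O_{p'}(G)$. Since $h_jO\in Z_2(H/O)$, the map $x\mapsto[x,\tilde h_j]_*O$ takes values in $Z(H/O)\cap G/O$, which is a $p$-group central in $H^*/O$. So this map is a homomorphism. It kills $G$, because the second centre of $H/O$ centralizes $G/O$. It kills $\tilde h_i$ when $p(i)=p$, by the choice of $\beta$. If $p(i)\ne p$, its value at $\tilde h_i$ is $[h_i,h_j]O$. This has order dividing that of $h_i$, so it is trivial too. The claim follows.

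Let $D=\{(h,v)\in H^*\mid h\in Z_2(H)\}$. By (\ref{eqps}), this subgroup has index at most $|G|^{2r}$. The map
$$D\to Z^I,\qquad x\mapsto([x,\tilde h_i]_*)_{i\in I}$$
is a homomorphism. Its kernel is central in $H^*$, since $D$ centralizes $G$. The $i$-th coordinate always lies in $Z_{p(i)}$. If $h_i\in T_{p(i)}$, the claim shows that it also lies in $O_{p(i)'}(G)$, so it is trivial. The image therefore has order at most $\prod_p|Z_p|^\rho=|Z|^\rho$, and
$$|H^*:Z(H^*)|\le|G|^{2r+\rho}.$$

Let $J$ be the direct product of the Heisenberg groups over the cyclic factors of $Z$. Then $J'=Z(J)\cong Z$ and $|J:Z(J)|=|Z|^2$. The central product of $H^*$ and $J$ over $Z$ has derived subgroup $(H^*)'Z=G$, and its centre has index at most $|G|^{2r+\rho+2}$. Lemma \ref{stem} gives $\iota(G)\le|G|^{2r+\rho+3}$.
\end{proof}

\begin{lem}\label{few}
Let $H$ be finite and $G=H'$. Suppose that $G$ has $\mu\ge1$ normal subgroups of prime index, and put $t=\lfloor\log\mu\rfloor+3$. Then there are $x_1,\dots,x_t\in H$ such that $K=G\langle x_1,\dots,x_t\rangle$ satisfies $K'=G$.
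\end{lem}

\begin{proof}
Choose the $x_i$ uniformly and independently. Since $G'\le K'\le G$, if $K'\ne G$ then $K'$ lies in a normal subgroup $M$ of prime index in $G$. As $2^t>4\mu$, it suffices to show that for each such $M$ the event $K'\le M$ has probability at most $4\cdot2^{-t}$.

If $[G,H]\not\le M$, the event forces every $x_i$ into the proper subgroup $\{x\in H\mid[G,x]\le M\}$. This has probability at most $2^{-t}$. If $[G,H]\le M$, then $H/M$ is a non-abelian group in which the $x_i$ must commute. Its centre has index at least $4$. Considering the first non-central $x_i$, we bound the probability by
$$4^{-t}+\sum_{i=1}^t4^{-(i-1)}2^{-(t-i)}<4\cdot2^{-t}.\qedhere$$
\end{proof}

We need the theorem of Horo\v sevski\u\i\ \cite{hor} that an automorphism of a finite group $M$ has order at most $|M|$. It has the following relative form.

\begin{lem}\label{order}
Let $N$ be a normal subgroup of a finite group $K$. If $y\in K$ and $[K,y]\le N$, then $yZ(K)$ has order at most $|N|$.
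\end{lem}

\begin{proof}
By induction along a chief series we may assume that $N$ is a minimal normal subgroup. If $N$ is non-abelian, then $y^j$ centralizes $N$ for some $1\le j\le|N|$, and $[K,y^j]\le N\cap C_K(N)=1$.

If $N$ is an elementary abelian $p$-group, then $y$ acts on it as an element $\zeta$ of the field $\mathrm{End}_K(N)$. In additive notation,
$$[x,y^j]=[x,y](1+\zeta+\dots+\zeta^{j-1})\qquad(x\in K).$$
This vanishes for $j=p$ if $\zeta=1$, and for $j$ equal to the order of $\zeta$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tupper}]
We may assume that $G$ is not perfect. Put $\nu=\log n$. For a prime $\ell$ dividing $|G:G'|$, let $k_\ell$ be the $\ell$-rank of $G/G'$. Choose $p$ for which $\kappa=(k_p-1)\log p$ is largest, and put $k=k_p$. The number of normal subgroups of prime index in $G$ is
$$\sum_\ell\frac{\ell^{k_\ell}-1}{\ell-1}\le2\nu\,2^\kappa.$$
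By Lemma \ref{few}, $G$ has a finite integral $K$ such that $K/G$ is generated by $t\le\kappa+\log\nu+4$ elements.

Let $N=G'G^p$, so that $|N|=n/p^k$. Write $\bar K=K/N$, and let $K_1$ be the preimage of $Z(\bar K)$. The abelian group $K_1G/GZ(K)$ has $t$ generators, and by Lemma \ref{order} its exponent is at most $|N|$. So its order is at most $|N|^t$.

Consider next the abelian group $K/K_1G$, which also has $t$ generators. A $p$-element $y$ of $\bar K$ acts unipotently on $\bar G\cong\F_p^k$, and
$$[x,y^{p^j}]=[x,y](y-1)^{p^j-1}\qquad(x\in\bar K).$$
This vanishes once $p^j>k$. Hence the $p$-part of $K/K_1G$ has order at most $(pk)^t$. A $p'$-element of $\bar K$ which centralizes $\bar G$ is central, since it also centralizes $\bar K/\bar G$. So the $p'$-part of $K/K_1G$ is a quotient of an abelian $p'$-subgroup of $\GL_k(p)$, and has order less than $p^k$.

By Lemma \ref{stem},
$$\iota(G)\le n\,p^k\,(pk|N|)^t\le n^2\,(\nu\,2^{\nu-\kappa})^t.$$
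Consequently
$$\log\iota(G)\le2\nu+(\nu-\kappa+\log\nu)(\kappa+\log\nu+4)\le2\nu+\tfrac14(\nu+2\log\nu+4)^2.$$
The right side is $\frac14\nu^2+\nu\log\nu+O(\nu)$.
\end{proof}

For the lower bound we need a group whose automorphisms act on a suitable section in a prescribed way. Constructions of this type are due to Heineken and Liebeck \cite{hl} and to Bryant and Kov\'acs \cite{bk}. Here the group has to be very small. We achieve this by describing the prescribed action through invariant subspaces, as in the work of Brenner \cite{br}.

\begin{lem}\label{rigid}
Let $W_1,\dots,W_l$ be subspaces of a non-zero finite $\F_2$-space $V$, and let $K\le\GL(V)$ be the group of all elements stabilizing each $W_j$. There are a perfect group $R$ with $\log|R|=O_l(\dim V)$, an action of $K$ on $R$, and a homomorphism $\theta:\Aut(R)\to K$ which sends the automorphism induced by $g\in K$ to $g$.
\end{lem}

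\begin{proof}
For $0\le j\le l$ let $M_j=\F_2^{j+3}$ and $S_j=\GL(M_j)$. The $S_j$ are pairwise non-isomorphic non-abelian simple groups. Put $L=S_0\times\dots\times S_l$ and define the $L$-modules
$$N_0=V\otimes M_0,\qquad N_j=(V/W_j)\otimes M_j,\qquad D_j=\mathrm{Hom}(M_0,M_j)\qquad(j\ge1).$$
Let $N=\bigoplus_{j\ge0}N_j$ and $D=\bigoplus_{j\ge1}D_j$. An element $\phi\in D_j$ acts on $N$ by fixing every $N_i$ with $i\ge1$ pointwise and sending
$$v\otimes m\mapsto v\otimes m+(v+W_j)\otimes\phi(m).$$
This gives an action of $D\rtimes L$ on $N$, and we put $R=N\rtimes(D\rtimes L)$. The group $R$ is perfect and has the stated size. The action of $K$ on $N$ commutes with that of $D\rtimes L$, so $K$ acts on $R$.

The subgroup $Q=O_2(R)=ND$ is characteristic, and so is each $QS_j$. For $j\ge1$, the subgroup $P_j=N_jD_jS_j$ is perfect and normal, and has $2$-power index in $QS_j$. Hence it is characteristic too. Thus $\Aut(R)$ acts on
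$$\bar R=R/P_1\cdots P_l=N_0\rtimes S_0$$
and on $O_2(\bar R)=V\otimes M_0$, where it normalizes $1\otimes S_0$.

The normalizer of $1\otimes S_0$ in $\GL(V\otimes M_0)$ is $\GL(V)\times S_0$. Indeed, an automorphism of $S_0$ induced by the normalizer preserves the isomorphism type of $M_0$, so it is induced by an element of $\GL(M_0)=S_0$. The centralizer is $\GL(V)\otimes1$ by absolute irreducibility. Projection to the first factor defines $\theta:\Aut(R)\to\GL(V)$, and $\theta$ has the required values on $K$.

The subgroups $D$ and $N_i$ with $i\ge1$ centralize $O_2(P_j)=N_jD_j$. An element of $N_0$ centralizes it if and only if it lies in $W_j\otimes M_0$. So $W_j\otimes M_0$ is the image in $\bar R$ of the characteristic subgroup $C_Q(O_2(P_j))$. Therefore the image of $\theta$ stabilizes every $W_j$.
\end{proof}

Fix $s\ge2$ and put $b=s^2$. Let $V_0=V_1\oplus\dots\oplus V_5$, where the summands are $\F_2$-spaces of dimensions $s,b,b,b,s$. Let $K\le\GL(V_0)$ be the group of all block matrices
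$$g=\begin{pmatrix}
I&0&X&A&E\\
0&I&\alpha I&\gamma I&B\\
0&0&I&\alpha I&Y\\
0&0&0&I&0\\
0&0&0&0&I
\end{pmatrix},$$
where $\alpha,\gamma\in\F_2$ and $X,Y,A,B,E$ are arbitrary. The map $\pi(g)=(X,Y)$ is a homomorphism onto a space $U$ of dimension $2s^3$. On $U$ we have the non-degenerate alternating form
$$\omega\big((X,Y),(X',Y')\big)=\tr(XY'-X'Y).$$

\begin{lem}\label{matrix}
\textup{(a)} Acting diagonally on $V=V_0\oplus V_0$, the group $K$ is the stabilizer in $\GL(V)$ of $14$ subspaces.

\textup{(b)} $K'$ is elementary abelian of order $2^{2s^3+s^2}$. The homomorphism $\lambda:K'\to\F_2$ given by $\lambda(g)=\tr E$ satisfies $\lambda([g,g'])=\omega(\pi g,\pi g')$ for $g,g'\in K$.

\textup{(c)} If $K_0\le K$ and $K_0'=K'$, then $\pi(K_0)=U$.
\end{lem}

\begin{proof}
(a) The stabilizer of $V_0\oplus0$, $0\oplus V_0$ and the diagonal is $\GL(V_0)$, acting diagonally. Put $P=V_1+V_2+V_3+V_4$. Four subspaces of $V_0\oplus0$ impose the invariance of
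$$V_1,\qquad V_2,\qquad P,\qquad V_1+V_2+V_3+V_5.$$
If $f$ is an endomorphism of an invariant section $P_1/P_0$ of $V_0$, then commuting with $f$ is equivalent to stabilizing
$$\{(v,w)\in P_1\oplus P_1\mid f(v+P_0)=w+P_0\}.$$
A full matrix algebra has two generators. So two such subspaces force the action on $V_1$ to be scalar, hence trivial, and two more do the same for $V_0/P$. On $P/V_1=\F_2^3\otimes\F_2^b$ we impose commutation with two generators of $1\otimes\mathrm{End}(\F_2^b)$ and with the shift $\tau:V_4\to V_3\to V_2\to0$. This forces the action to be $1+\alpha\tau+\gamma\tau^2$. The invariance of $V_2$ and of $V_1+V_2+V_3+V_5$ makes the $(1,2)$ and $(4,5)$ blocks vanish. These conditions define $K$.

(b) Write $g=1+a$ and $g'=1+a'$. Any product of three matrices of the form of $a$ is zero, so $[g,g']=1+aa'-a'a$. The only off-diagonal blocks of this commutator that can be non-zero are given by
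\begin{equation}\label{eqcomm}
(A,B)=\alpha'(X,Y)+\alpha(X',Y'),\qquad E=XY'-X'Y.
\end{equation}
Hence $K'$ consists of all elements of $K$ with $X,Y,\alpha,\gamma$ zero, and (b) follows.

(c) The homomorphism $g\mapsto(A,B)$ maps $K'$ onto $U$. By (\ref{eqcomm}), it maps $K_0'$ into $\pi(K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlower}]
Let $\mathcal H_q$ be the Heisenberg group of triples $(x,y,z)$, where $x$ and $y$ are $s\times b$ and $b\times s$ matrices over $\ZZ/q\ZZ$ and $z\in\ZZ/q\ZZ$, with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\tr(xy')).$$
Both $\mathcal H_q$ and $K$ map onto $\mathcal H_2$, the first by reduction and the second by $g\mapsto(X,Y,\tr E)$. Let $\widetilde K$ be their fibre product. Its derived subgroup is contained in
$$\Lambda=\{(g,z)\in K'\times\ZZ/q\ZZ\mid\lambda(g)=z\bmod2\}$$
and projects onto both factors. So it contains some $(g,1)$, and also its square $(1,2)$. It follows that $\widetilde K'=\Lambda\cong\ker\lambda\times\ZZ/q\ZZ$.

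Take $R$ and $\theta$ from Lemmas \ref{rigid} and \ref{matrix}(a), so that $\log|R|=O(s^2)$. Let $\widetilde K$ act on $R$ through $K$, and put
$$G=R\rtimes\Lambda.$$
Since $R$ is perfect, $G=(R\rtimes\widetilde K)'$. We have $|G|=uq$ with $u=2^{2s^3+s^2-1}|R|$, and $\rk(G)\le2s^3+s^2+\log|R|$.

Now let $H$ be any group with $H'=G$. Then $R=G'$ is normal in $H$. Conjugation on $R$ followed by $\theta$ gives a homomorphism $\psi:H\to K$. It kills $R$, because $R$ is perfect and $K$ is nilpotent, and it sends $(g,z)\in\Lambda$ to $g$. Thus $\psi(H)'=\psi(G)=K'$. By Lemma \ref{matrix}(c), the map $\pi\psi:H\to U$ is onto.

Let $\Omega$ be the subgroup of elements of order at most $2$ in $\Lambda$. Then $R\Omega$ is characteristic in $G$. The coordinate $z$ identifies $\Delta=G/R\Omega$ with $\ZZ/(q/2)\ZZ$. For $h,h'\in H$, write $\langle h,h'\rangle$ for the image of $[h,h']$ in $\Delta$. By Lemma \ref{matrix}(b),
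\begin{equation}\label{eqpar}
\langle h,h'\rangle\bmod2=\omega(\pi\psi h,\pi\psi h').
\end{equation}

Let $H_1=C_H(\Delta)$, which contains $G$. The quotient $H/H_1$ embeds in $\Aut(\Delta)$, so it has at most two generators. Hence $\pi\psi(H_1)$ has codimension at most $2$ in $U$, and the restriction of $\omega$ to it has rank at least $w=2s^3-4$. By (\ref{eqpar}) we can choose $h_1,\dots,h_w\in H_1$ such that the matrix $(\langle h_i,h_j\rangle)$ is invertible modulo $2$, and therefore over $\ZZ/(q/2)\ZZ$. As $H_1$ centralizes $\Delta$, the map
$$H_1\to\Delta^w,\qquad h\mapsto(\langle h,h_1\rangle,\dots,\langle h,h_w\rangle)$$
is a homomorphism which kills $G$. It is onto by the choice of the $h_i$. Thus $|H:G|\ge(q/2)^w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
The upper bound is Theorem \ref{tupper}. For the lower bound let $\nu=\log n$ be large. In Theorem \ref{tlower} take $s=\lfloor(\nu/4)^{1/3}\rfloor$, and let $q$ be the largest power of two with $uq\le n$. Both $2s^3$ and $\log q$ are at least $\nu/2-O(\nu^{2/3})$, so
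$$\log\iota(G)\ge\tfrac14\nu^2-O(\nu^{5/3}).$$
For the last assertion take the largest $s$ with $2s^3+Cs^2\le r$ and let $q\to\infty$. This gives $f(r)\ge2s^3-3=r-O(r^{2/3})$.
\end{proof}

\end{document}
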